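\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Question}{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ew}{\mathrm{ew}}
\newcommand{\Flt}{\mathrm{Flt}}
\newcommand{\eps}{\varepsilon}

\title[Schnyder decompositions in arbitrary genus]{Schnyder decompositions for $d$-angulations of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schnyder woods, Schnyder labelling, fractional orientation, maps on surfaces, girth, edge-width}

\begin{document}

\begin{abstract}
Bernardi and Fusy proved that a plane $d$-angulation has a \emph{Schnyder decomposition} exactly when its girth is $d$. We show that the existence statement does not require planarity. For all $d\geq 3$ and $g\geq 0$, every $d$-angulation of girth $d$ of the orientable surface of genus $g$ has a Schnyder decomposition, for any choice of the external face. The local rules are the planar ones, except that the pattern around a vertex may be repeated. It is enough that the dual graph be $d$-edge-connected.

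We also study the same structures without an external face. On every closed surface of non-positive Euler characteristic, orientable or not, a $d$-angulation of girth $d$ has a $(d-2)$-fractional orientation whose outdegrees are positive multiples of $d$. This extends to all $d$ a theorem of Albar, Gon\c{c}alves and Knauer on triangulations. Lastly, there is an absolute constant $c$ such that an orientable $d$-angulation of genus $g\geq1$ and edge-width at least $c\,dg\log^3(2g)$ has a Schnyder decomposition without external face if and only if its girth is $d$.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{map} is a connected graph embedded in a closed surface so that all faces are discs. It is a $d$-\emph{angulation} if all faces have degree $d$, and its \emph{girth} is the smallest length of a cycle. Schnyder~\cite{Schnyder} showed that the internal edges of a simple plane triangulation can be oriented and 3-colored so that the same pattern appears around all internal vertices. Bernardi and Fusy~\cite{BF} found the analogue of these \emph{Schnyder woods} for every $d\geq 3$. In their \emph{Schnyder decompositions}, an internal edge carries $d-2$ out of $d$ colors, each with a direction, and the colors leaving an internal vertex read $1,\ldots,d$ clockwise. They gave equivalent descriptions by corner-labellings and by fractional orientations. Their main theorem is that a plane $d$-angulation carries these structures if and only if it has girth $d$.

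In this article we extend the existence theorem to all orientable surfaces. As Gon\c{c}alves, Knauer and L\'ev\^eque~\cite{GKL} do for triangulations, we allow the pattern around a vertex to occur several times, but at least once. We prove that \emph{every $d$-angulation of girth $d$, of any genus and with any external face, has a Schnyder decomposition} (Theorem~\ref{thm:main}). We impose the local rules at all internal edges and internal vertices. In genus $0$ they imply the two other features of the definition in~\cite{BF}: no color leaves an external vertex, and the color classes are forests. These two features are not part of the definition in positive genus; see Remark~\ref{rk:K7}.

\textbf{Duality and bipartite case.}
The proof only needs the dual graph to be $d$-edge-connected. It therefore applies to every $d$-regular $d$-edge-connected graph, with an arbitrary cyclic order of the edges at each vertex. For bipartite $d$-angulations it also yields the \emph{even} decompositions of~\cite{BF}.

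\textbf{Closed surfaces.}
On the sphere, the Euler relation makes the external face unavoidable. On other surfaces one can try to do without it. For orientations this is possible on every surface on which the Euler relation allows it, orientable or not (Theorem~\ref{thm:orient}). For the full structure, with colors, we prove that girth $d$ is necessary and sufficient as soon as the non-contractible cycles have length at least $c\,dg\log^3(2g)$ (Theorem~\ref{thm:closed}). Some hypothesis on non-contractible cycles is needed, and the factor $d$ in this bound is best possible (Proposition~\ref{prop:counter}). We have not been able to decide whether girth $d$ alone is enough here.

\textbf{Method.}
In the plane the outdegrees are known in advance, and existence is a flow problem. In higher genus they are only prescribed modulo $d$, and the colors must also close up along $2g$ independent cycles. We handle all these congruences at once. We let the labels take real values modulo $d$, find them by a nearest lattice point argument, and round them. For Theorem~\ref{thm:closed} we add the flatness theorem of the geometry of numbers.

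Let us compare with earlier extensions. The grand-Schnyder woods of Bernardi, Fusy and Liang~\cite{BFL} allow faces of degree less than $d$, and are defined in the plane. On the torus, Schnyder woods were obtained by Gon\c{c}alves and L\'ev\^eque~\cite{GL}, and $d$-angulations were treated by Fusy and L\'ev\^eque~\cite{FL}. In higher genus, the closest results concern $d=3$. Castelli Aleardi, Fusy and Lewiner~\cite{CFL} construct a variant of Schnyder woods in which the local rule is modified at some special edges. Existence with the repeated pattern and no external face was conjectured in~\cite{GKL}, and obtained by Suagee~\cite{Suagee} for triangulations of large enough edge-width. The case $d=3$ of Theorem~\ref{thm:orient} was conjectured by Bar\'at and Thomassen~\cite{BT} and proved by Albar, Gon\c{c}alves and Knauer~\cite{AGK}. We know of no earlier existence theorem for general $d$ in genus at least~$2$.

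\section{Maps on surfaces and clockwise labellings}\label{sec:def}
In this section we define the structures, compare them with the planar ones, and show that real labels can be rounded. The integer $d\geq 3$ is fixed throughout.

\subsection{Surfaces made of $d$-gons}~\\
Graphs may have loops and multiple edges, and cycles are simple. An edge gives two opposite \emph{arcs} $a$ and $-a$.

A \emph{$d$-angulated surface} is a connected surface $M$ obtained from a finite set $F$ of $d$-gons, the \emph{faces}, by gluing some of their sides in pairs. The glued pairs are the \emph{internal edges} and the other sides are the \emph{boundary edges}. A vertex is \emph{internal} if it is not on the boundary. Thus a $d$-angulation is a $d$-angulated surface without boundary. Except in Section~\ref{sec:orient}, surfaces are oriented, and $L(a)$, $R(a)$ denote the faces on the left and on the right of an arc $a$.

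Suppose that $M$ has $v$ internal vertices, $e$ internal edges and $p$ boundary edges. From $\chi(M)=v-e+|F|$ and $d|F|=2e+p$ we get
\begin{equation}\label{eq:euler}
(d-2)\,e=d\,v+p-d\,\chi(M).
\end{equation}
For $S\subseteq F$, let $e(S)$ be the number of internal edges with both sides in $S$. The \emph{perimeter} of $S$ is $p(S)=d|S|-2e(S)$.

\begin{lem}\label{lem:perimeter}
Let $G$ be a $d$-angulation, orientable or not, with no cycle shorter than $d$. Every non-empty proper subset $S$ of $F$ satisfies $p(S)\geq d$. In case of equality, the edges with exactly one side in $S$ form a cycle.
\end{lem}
\begin{proof}
There are $p(S)$ such edges. They form a non-empty subgraph with even degrees, and this subgraph contains a cycle.
\end{proof}

If $G$ is as in the lemma and is not a tree, then it has at least $d$ edges, hence at least two faces. So each face is bounded by a cycle, and the girth is exactly $d$.

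\subsection{Labellings, orientations and decompositions}~\\
A \emph{labelling} of $M$ gives to each corner a label in $\ZZ/d\ZZ$, so that labels increase by $1$ from a corner to the next one clockwise in a face. Let $a$ be an arc of an internal edge, and let $i,j$ be the labels before and after $a$ clockwise around its origin. The \emph{jump} $J(a)$ is the representative of $j-i$ in $\{0,\ldots,d-1\}$. The labels before and after $-a$ are $j+1$ and $i-1$. Hence $J(a)+J(-a)=d-2$, unless $J(a)=J(-a)=d-1$. In the first case the edge is called \emph{proper}.

The \emph{outdegree} $\out(v)$ of a vertex is the sum of the jumps of the arcs with origin $v$. At an internal vertex it is a multiple of $d$, and it is $0$ if and only if all the corners at $v$ have the same label.

\begin{Def}
A \emph{clockwise labelling} of $M$ is a labelling in which all internal edges are proper and all internal vertices have positive outdegree.
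\end{Def}

A $(d-2)$-\emph{fractional orientation} is a function $\Omega$ from the arcs of internal edges to the non-negative integers such that $\Omega(a)+\Omega(-a)=d-2$. Its outdegrees are defined as for jumps. The jumps of a clockwise labelling form such an orientation, and its internal outdegrees are positive multiples of $d$.

A clockwise labelling also defines colors, by the rule of~\cite{BF}: an arc between the labels $i$ and $j$ receives the colors $i,i+1,\ldots,j-1$ (none if $i=j$). The opposite arc then receives $j+1,\ldots,i-2$, so that the following properties hold.
\begin{enumerate}
\item[(i)] Every internal edge has $d-2$ distinct colors, each in one direction.
\item[(ii)] Clockwise around an internal vertex $v$, the outgoing colors form the sequence $1,\ldots,d$ repeated $\out(v)/d\geq 1$ times.
\item[(iii)] The two colors missing from an edge at an internal vertex are the last outgoing color before this edge and the first outgoing color after it.
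\end{enumerate}
We call a coloring with these properties a \emph{Schnyder decomposition} of $M$. Since a clockwise labelling yields the two other structures, we state the existence theorems for labellings.

Summing the jumps of a clockwise labelling and using~\eqref{eq:euler} gives
\begin{equation}\label{eq:excess}
\sum_{v\text{ internal}}(\out(v)-d)+\sum_{v\text{ on the boundary}}\out(v)=p-d\,\chi(M),
\end{equation}
where all the terms on the left are non-negative. So a disc with a clockwise labelling has $p\geq d$. If $p=d$, then its internal vertices have outdegree $d$ and its boundary vertices have outdegree $0$. Up to adding a constant to all labels, we thus recover the clockwise labellings of~\cite{BF}, and the coloring above is the associated Schnyder decomposition in the sense of~\cite{BF}.

\begin{Remark}\label{rk:K7}
In positive genus one cannot ask for outdegree $0$ at the external vertices. Indeed, take the triangulation of the torus by $K_7$ and remove a face. Each of the four internal vertices would have three edges directed to the boundary. The $K_4$ on these vertices would then be oriented with outdegrees in $\{0,3\}$, which is impossible. Note also that a vertex of outdegree $2d$ has two outgoing arcs of each color, so the color classes need not be rooted forests.
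\end{Remark}

\subsection{Real labellings}~\\
Fix any labelling $\Lambda_0$ of $M$, with jumps $J_0$. For $x\in\RR^F$ we set
$$\partial x(a)=x_{R(a)}-x_{L(a)}.$$
The sum of $\partial x$ over the arcs leaving an internal vertex is $0$. For $x\in \ZZ^F$, let $\Lambda_0+x$ be the labelling obtained by adding $x_f$ to the labels in each face $f$. Its jumps are congruent to $J_0+\partial x$ modulo $d$.

A \emph{real labelling} is a pair $(x,J)$, where $x\in\RR^F$ and $J$ is a real function on the arcs of internal edges such that
$$J(a)\geq 0,\qquad J(a)+J(-a)=d-2,\qquad J(a)-J_0(a)-\partial x(a)\in d\ZZ.$$

\begin{lem}\label{lem:round}
Let $(x,J)$ be a real labelling. In the labelling $\Lambda_0+\lfloor x\rfloor$, all internal edges are proper, and all internal vertices have the same outdegree as for $J$. If $d$ and all the values of $J_0$ are even, then the same holds for $\Lambda_0+2\lfloor x/2\rfloor$, whose jumps are even.
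\end{lem}
\begin{proof}
The function $J'=J+\partial(\lfloor x\rfloor-x)$ is congruent to $J_0+\partial\lfloor x\rfloor$ modulo $d$. Its values are thus integers. They are larger than $-1$, and $J'(a)+J'(-a)=d-2$. So $J'$ is the jump function of $\Lambda_0+\lfloor x\rfloor$, and all internal edges are proper. Moreover $J'$ and $J$ have the same sum at each internal vertex. In the even case, the values of $J+\partial(2\lfloor x/2\rfloor-x)$ are even integers larger than $-2$, and we conclude in the same way.
\end{proof}

\section{Existence of Schnyder decompositions in every genus}\label{sec:main}
In this section we prove the main result. For a $d$-angulation $G$ with a chosen \emph{external face} $f_0$, we denote by $G-f_0$ the surface obtained by gluing the other faces as in $G$.

\begin{thm}\label{thm:main}
Let $G$ be a $d$-angulation of girth $d$ of an orientable surface of any genus, and let $f_0$ be any face. Then $G-f_0$ has a clockwise labelling, and hence a Schnyder decomposition. Moreover:
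\begin{enumerate}
\item[(a)] given an edge $e_0$ of $f_0$, there is such a labelling which extends to a labelling of $G$ in which all edges other than $e_0$ are proper;
\item[(b)] if $G$ is bipartite, then $G-f_0$ has a clockwise labelling with even jumps.
\end{enumerate}
The same conclusions hold for every orientable $d$-angulation with at least two faces whose dual graph is $d$-edge-connected.
\end{thm}

We first establish a lemma on linear subspaces. We then apply it to surfaces with an arbitrary boundary.

\subsection{Avoiding intervals modulo $d$}~\\
Let $E$ be a finite set, and let $W$ be a subspace of $\RR^E$ spanned by integer vectors. For $A\subseteq E$, the \emph{rank} $r(A)$ is the dimension of the projection of $W$ on $\RR^A$. For $y\in\RR^E$ we write $y(A)=\sum_{e\in A}y_e$.

\begin{lem}\label{lem:avoid}
For each $e\in E$, let $I_e$ be an open interval of length $\lambda_e>0$. Suppose that $\lambda(A)<d\,r(A)$ for every non-empty $A\subseteq E$. Then every translate of $W$ contains a point $x$ such that $x_e\notin I_e+d\ZZ$ for all $e\in E$.
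\end{lem}

We claim no novelty for this lemma. Results of the same kind appear in the work of Alon, Buci\'c and Davies~\cite{ABD}, where they bound the covering radius of zonotopes, and in that of Jafari~\cite{Jafari} and Naserasr~\cite{Naserasr} on circular flows. We include a proof of the form that we need. The scalar product in it comes from the scaling argument of Barthe~\cite{Barthe} and Forster~\cite{Forster}, and the last step is in the spirit of Bang~\cite{Bang}.

\begin{proof}
Put $w=\lambda/d$. After rescaling and translating, we have to find in a given translate $c+W$ a point $x$ with $\mathrm{dist}(x_e,\ZZ)\geq w_e/2$ for all $e$.

Let $X$ be an integer matrix whose columns form a basis of $W$, with rows $X_e$, $e\in E$. For $y\in[0,\infty)^E$, let $D_y$ be the diagonal matrix with entries $\exp(y_e)$, and set
$$\Psi(y)=\log\det(X^TD_yX)-\sum_{e\in E}w_ey_e.$$
By the Cauchy--Binet formula, the determinant is at least $\exp(y(B))$ for every set $B\subseteq E$ indexing a basis of the row space. Let $A_t=\{e:y_e>t\}$. If $B$ is built greedily by decreasing values of $y$, then $|B\cap A_t|=r(A_t)$ for all $t$. Hence
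$$\Psi(y)\geq\int_0^\infty\big(r(A_t)-w(A_t)\big)\,dt\geq\delta\max_e y_e,$$
where $\delta>0$ is the minimum of $r(A)-w(A)$ over non-empty sets $A$. So $\Psi$ attains its minimum on $[0,\infty)^E$ at some point $y$, and its partial derivatives are non-negative there. Writing $\kappa_e=\exp(y_e)$, this means that
$$\pi_e:=\kappa_e\,X_e(X^TD_yX)^{-1}X_e^T\geq w_e\qquad\text{for all }e\in E.$$

We give $\RR^E$ the scalar product $\langle u,v\rangle=\sum_e\kappa_eu_ev_e$. The orthogonal projection on $W$ is $X(X^TD_yX)^{-1}X^TD_y$, whose diagonal entries are the $\pi_e$. If $\Pi$ is the orthogonal projection on $W^\perp$ and $\mathbf{1}_e$ is a coordinate vector, we thus have $\|\Pi\mathbf{1}_e\|^2=\kappa_e(1-\pi_e)$.

Since $W$ is spanned by integer vectors, $\Pi(\ZZ^E)$ is a lattice. So there is a point $z\in(\ZZ+\frac12)^E$ nearest to $c+W$. Let $x$ be its orthogonal projection on $c+W$, and let $\theta=x-z=\Pi(c-z)$. Comparing $z$ with $z\pm\mathbf{1}_e$ gives $\|\theta\mp\Pi\mathbf{1}_e\|^2\geq\|\theta\|^2$. As $\langle\theta,\Pi\mathbf{1}_e\rangle=\kappa_e\theta_e$, this reads
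$$2\kappa_e|\theta_e|\leq\kappa_e(1-\pi_e).$$
Therefore $|x_e-z_e|\leq(1-w_e)/2$, which is the required bound.
\end{proof}

\subsection{Surfaces with boundary}~\\
The \emph{color} of a side of a face, in a labelling, is the label of its first corner in clockwise order. An internal edge is proper if and only if its two sides have different colors.

\begin{prop}\label{prop:boundary}
Let $M$ be an oriented $d$-angulated surface such that $p(S)\geq d$ for every non-empty set $S$ of faces. Let $s_0$ be a boundary edge, and choose a forbidden color for each other boundary edge. Then $M$ has a clockwise labelling which avoids the forbidden colors. If the graph of $M$ is bipartite, then $M$ also has a clockwise labelling with even jumps.
\end{prop}

\begin{proof}
The main difficulty is to exclude the outdegree $0$. We do this by perturbing the constraints on the jumps, in a way that moves all the loss to the boundary.

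There is a real function $\eps$ on the arcs of internal edges such that
\begin{equation}\label{eq:eps}
\eps(a)+\eps(-a)=-1,\qquad\sum_{a\text{ leaving }v}\eps(a)=1\quad\text{for every internal vertex }v.
\end{equation}
Indeed, there is a forest of internal edges which covers the internal vertices, and in which each tree has exactly one boundary vertex, its root. We start from $\eps=-1/2$ and go from the leaves to the roots. At each internal vertex we correct the sum by changing the values on the two arcs of its parent edge by opposite amounts.

Fix a labelling $\Lambda_0$ and a number $\eta\in(0,1)$. Let $p$ be the number of boundary edges. We look for $x\in\RR^F$ satisfying two kinds of constraints.
\begin{itemize}
\item For each internal edge we choose one of its arcs $a$, and we ask that
$$J_0(a)+\partial x(a)\in\big[\eta\,\eps(a),\ d-2-\eta\,\eps(-a)\big]+d\ZZ.$$
This forbids to the linear form $\partial x(a)$ an open interval of length $2-\eta$, modulo $d$.
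\item For each boundary edge $s\neq s_0$, lying in a face $f$, let $c_s$ be an integer whose addition to the labels of $f$ gives $s$ its forbidden color. We ask that
$$x_f\notin(c_s-1/p,\ c_s+1)+d\ZZ.$$
This interval has length $1+1/p$.
\end{itemize}
Let $W$ be the image of $\RR^F$ under these linear forms. We view the constraints as the edges of a graph on $F\cup\{o\}$, where $o$ is a new vertex: a constraint of the first kind joins $L(a)$ to $R(a)$, and one of the second kind joins $f$ to $o$. The rank of a set $A$ of constraints is the size of a spanning forest of $A$. So it suffices to check the hypothesis of Lemma~\ref{lem:avoid} for connected sets $A$. Let $S$ be the set of faces incident to such a set.

If $A$ is not incident to $o$, then $r(A)=|S|-1$ and
$$\lambda(A)<2e(S)=d|S|-p(S)\leq d(|S|-1).$$
If $A$ is incident to $o$, then $r(A)=|S|$. Let $q$ be the number of boundary edges other than $s_0$ in the faces of $S$. We have $q\leq p(S)-1$, because either $S=F$ and $s_0$ is not counted, or some internal edge has exactly one side in $S$. Since also $q<p$, we get
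$$\lambda(A)\leq 2e(S)+q+q/p<2e(S)+p(S)=d|S|.$$

Lemma~\ref{lem:avoid} thus gives a solution $x^\eta$, which we can take in $[0,d]^F$. The constraints of the first kind provide numbers $J^\eta(a)\equiv J_0(a)+\partial x^\eta(a)$ modulo $d$ such that, for all arcs $a$ of internal edges,
$$J^\eta(a)\geq\eta\,\eps(a),\qquad J^\eta(a)+J^\eta(-a)=d-2.$$
The sum of $J^\eta$ at an internal vertex is a multiple of $d$. By~\eqref{eq:eps} it is at least $\eta$, so it is at least $d$.

We now let $\eta$ tend to $0$ along a sequence for which $(x^\eta,J^\eta)$ converges. The limit $(x,J)$ is a real labelling whose internal outdegrees are at least $d$. By Lemma~\ref{lem:round}, $\Lambda_0+\lfloor x\rfloor$ is a clockwise labelling. The constraints of the second kind are closed and do not depend on $\eta$, so $x$ satisfies them. Hence $\lfloor x_f\rfloor\not\equiv c_s$ modulo $d$, and the forbidden colors are avoided.

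If the vertices can be properly colored in black and white, then $d$ is even, and we can choose $\Lambda_0$ with its even labels at the black vertices. Then $J_0$ is even, and we use the second part of Lemma~\ref{lem:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dual graph is $d$-edge-connected if and only if $p(S)\geq d$ for every non-empty proper set $S$ of faces. By Lemma~\ref{lem:perimeter}, this holds when the girth is $d$. Each component of $G-f_0$ then shares at least $d$ edges with $f_0$, so $G-f_0$ is connected.

Label $f_0$ arbitrarily. On each boundary edge of $G-f_0$ other than $e_0$, forbid the color of the side of $f_0$ which faces it. All the assertions now follow from Proposition~\ref{prop:boundary}.
\end{proof}

\section{Fractional orientations on closed surfaces}\label{sec:orient}
In this section there is no external face, and the surface $\Sigma$ may be non-orientable. For a $d$-angulation $G=(V,E)$ of $\Sigma$, relation~\eqref{eq:euler} reads
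\begin{equation}\label{eq:closed}
(d-2)|E|=d\,(|V|-\chi(\Sigma)).
\end{equation}
So all outdegrees can be at least $d$ only if $\chi(\Sigma)\leq0$.

\begin{thm}\label{thm:orient}
Every $d$-angulation of girth $d$ of a closed surface other than the sphere and the projective plane has a $(d-2)$-fractional orientation in which all outdegrees are positive multiples of $d$.
\end{thm}

We will apply Lemma~\ref{lem:avoid} to the space of flows of $G$. A \emph{flow} is a real function $h$ on arcs such that $h(-a)=-h(a)$ and the sum of $h$ over the arcs leaving any vertex is $0$. The hypothesis of the lemma will come from the following inequality.

\begin{lem}\label{lem:partition}
Let $G$ be as in Theorem~\ref{thm:orient}, and suppose that no cycle of length $d$ bounds a disc with more than one face. If $A\subseteq E$ is non-empty and $G-A$ has $k$ components, then $(d-2)|A|>d(k-1)$.
\end{lem}
\begin{proof}
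If $G-A$ is a forest, then $|A|=|E|-|V|+k$, and~\eqref{eq:closed} gives
$$(d-2)|A|\geq 2|V|+(d-2)k\geq dk.$$
So we assume that $G-A$ has a cycle, hence at least $d$ edges.

Consider the subgraph $A^*$ of the dual graph formed by the duals of the edges in $A$. Let $(S_j,A_j)$ be its components, where $S_j\subseteq F$ and $A_j\neq\emptyset$, and put $p_j=d|S_j|-2|A_j|$. If $S_j\neq F$, then $p_j\geq p(S_j)\geq d$ by Lemma~\ref{lem:perimeter}. If $S_j=F$, then $p_j=2|E\setminus A|\geq 2d$. The dimension $\beta$ of the cycle space of $A^*$ therefore satisfies
$$d\beta=d\sum_j(|A_j|-|S_j|+1)=(d-2)|A|-\sum_j(p_j-d)\leq(d-2)|A|.$$
The edge cuts of $G$ contained in $A$ form a space of dimension $k-1$ over $\ZZ/2\ZZ$, and their duals belong to the cycle space of $A^*$. Hence $k-1\leq\beta$, and $(d-2)|A|\geq d(k-1)$.

Suppose that equality holds. Then every cycle of $A^*$ is dual to a cut, and so is null-homologous modulo $2$. Moreover $p_1=p(S_1)=d$, so that $A_1$ consists of all the edges with both sides in $S_1$. By Lemma~\ref{lem:perimeter}, the faces in $S_1$ form a subsurface bounded by a cycle of length $d$. There are at least two of them, since no face is glued to itself. So this subsurface is not a disc, and it contains a handle or a crosscap. It thus contains a closed curve which is not null-homologous modulo $2$ in $\Sigma$. This curve can be pushed into the dual graph $(S_1,A_1)$, a contradiction.
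\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
We argue by induction on the number of faces. Suppose first that a cycle of length $d$ bounds a disc $D$ with more than one face. Emptying $D$ gives a smaller $d$-angulation of girth $d$ of the same surface, which we orient by induction. Proposition~\ref{prop:boundary} gives an orientation of the internal edges of $D$. By~\eqref{eq:excess}, it has outdegree $d$ inside $D$ and $0$ on the boundary of $D$. The union of the two orientations is as required.

Otherwise Lemma~\ref{lem:partition} applies. By~\eqref{eq:closed}, $(d-2)|E|$ is a multiple of $d$. Adjusting values along a spanning tree, we find an integer function $\Omega_0$ on arcs, of any sign, with $\Omega_0(a)+\Omega_0(-a)=d-2$ and with all outdegrees divisible by $d$.

Choose one arc in each edge, and let $W\subseteq\RR^E$ be the space of flows. Its rank function is $r(A)=|A|-(k-1)$, where $k$ is the number of components of $G-A$. So Lemma~\ref{lem:partition} says that $2|A|<d\,r(A)$ for every non-empty $A$. For $\eta>0$ small enough, we can then apply Lemma~\ref{lem:avoid} with $I_e=(-2-\eta,\eta)$. We get a flow $h$ such that, on every arc, $\Omega_0+h$ is congruent modulo $d$ to a number $\Omega_1\in[\eta,d-2-\eta]$.

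We have $\Omega_1(a)+\Omega_1(-a)=d-2$, and the outdegrees of $\Omega_1$ are positive multiples of $d$. The non-negative functions on arcs with the same sums as $\Omega_1$ on all edges and at all vertices form a transportation polytope with integer data. It is non-empty, so it has an integer point.
\end{proof}

\section{Schnyder decompositions on closed surfaces}\label{sec:closed}
In this section $G$ is a $d$-angulation of an oriented surface $\Sigma$ of genus $g\geq1$, and we look for a clockwise labelling of $G$ itself. The \emph{edge-width} $\ew(G)$ is the smallest length of a non-contractible cycle.

We use the \emph{flatness theorem}. It states that there is a number $\Flt(n)$ with the following property: for every non-empty compact convex set $K\subset\RR^n$ disjoint from $\ZZ^n$, some non-zero linear form $\xi$ with integer coefficients satisfies $\max_K\xi-\min_K\xi\leq\Flt(n)$. Reis and Rothvoss~\cite{RR} proved that one can take $\Flt(n)=O(n\log^3(2n))$.

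\begin{thm}\label{thm:closed}
Let $G$ be a $d$-angulation of the orientable surface of genus $g\geq1$ with
$$\ew(G)>d\,\big(3\,\Flt(2g)+2g\big).$$
Then $G$ has a clockwise labelling if and only if it has girth $d$.
\end{thm}

The idea is to start from an orientation given by Theorem~\ref{thm:orient} and to add a flow in the right homology class. We first show that the available classes form a wide convex set.

\subsection{The polytope of homology classes}~\\
Recall that $H_1(\Sigma,\RR)\simeq\RR^{2g}$ is the space of flows modulo the flows $\partial x$, $x\in\RR^F$. The classes of integer flows form the lattice $H_1(\Sigma,\ZZ)$. An element of the dual lattice $H^1(\Sigma,\ZZ)$ is represented by an antisymmetric integer function $\xi$ on arcs with sum $0$ along each face, and its value on a flow $h$ is $\frac12\sum_a\xi(a)h(a)$. The difference of two representatives has the form $\varphi(u)-\varphi(v)$ on each arc from $u$ to $v$, for some $\varphi:V\to\ZZ$.

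\begin{lem}\label{lem:width}
Suppose that $G$ has girth $d$, and let $\Omega$ be a $(d-2)$-fractional orientation with all outdegrees at least $d$. Let $P\subset H_1(\Sigma,\RR)$ be the polytope of the classes of flows $h$ such that $\Omega+h\geq0$. Let $\xi\in H^1(\Sigma,\ZZ)$ be non-zero, and put $s=\max_P\xi-\min_P\xi$. Then $\ew(G)\leq 3s+2dg$.
\end{lem}

\begin{proof}
\emph{Step 1: duality.} Write $t^+=\max(t,0)$. The flows in question satisfy $-\Omega(a)\leq h(a)\leq\Omega(-a)$. By the duality theorem for minimum cost circulations with integer costs, $\xi$ has integer representatives $\xi_1,\xi_2$ such that
$$\max_P\xi=\sum_a\xi_1(a)^+\,\Omega(-a),\qquad-\min_P\xi=\sum_a\xi_2(a)^+\,\Omega(a).$$
Thus $s=\sum_am(a)\Omega(a)$, where $m(a)=\xi_1(-a)^++\xi_2(a)^+$. There is a function $\varphi:V\to\ZZ$ such that, for each arc $a$ from $u$ to $v$,
$$m(a)-m(-a)=\xi_2(a)-\xi_1(a)=\varphi(u)-\varphi(v).$$
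In particular $m(a)\geq(\varphi(u)-\varphi(v))^+$. Let $B$ be the set of edges on which $\xi_1\neq0$ and whose ends have the same value of $\varphi$. On these edges $m(a)=m(-a)\geq1$. For $X\subseteq V$, let $\out(X)$ be the sum of $\Omega$ over the arcs from $X$ to $V\setminus X$. With $X_k=\{v:\varphi(v)\geq k\}$, we obtain
\begin{equation}\label{eq:levels}
\sum_{k\in\ZZ}\out(X_k)+(d-2)|B|\leq s.
\end{equation}

\emph{Step 2: regions of a level set.} Let $X\subseteq V$, and let $G[X]=(X,E_X)$ be the induced subgraph. Its \emph{regions} are the components of $\Sigma\setminus G[X]$. A region $Q$ is the interior of a compact surface whose boundary circles run along closed walks of $G[X]$, possibly of length $0$. Let $\ell(Q)$ be the total length of these \emph{boundary walks}. We have
$$|X|-|E_X|+\sum_Q\chi(Q)=2-2g,\qquad\sum_Q\ell(Q)=2|E_X|.$$
Together with $\out(X)\geq d|X|-(d-2)|E_X|$, this gives
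\begin{equation}\label{eq:regions}
\sum_Q\big(\ell(Q)-d\,\chi(Q)\big)\leq\out(X)+d(2g-2).
\end{equation}
Every term on the left is non-negative. This is clear unless $Q$ is a disc. In that case the boundary of $Q$ contains a cycle, since the complement of a forest in $\Sigma$ is connected and is not a disc. Hence $\ell(Q)\geq d$.

By~\eqref{eq:levels} and~\eqref{eq:regions}, all boundary walks of all the graphs $G[X_k]$ have length at most $s+2dg$. We are done if one of them is non-contractible, so we assume that they are all contractible.

Fix $k$, and push the boundary walks of $G[X_k]$ slightly into their regions. They become disjoint simple closed curves, each of which bounds a unique disc. The maximal ones among these discs are disjoint, and their complement is a connected surface of genus $g$. This complement is either a neighborhood of a component of $G[X_k]$, or a slightly shrunken region. The first case occurs when $X_k=V$, and the second when $X_k=\emptyset$. So there is a $k$ such that $X:=X_k$ is in the first case and $Y:=X_{k+1}$ is in the second.

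Thus $G[X]$ has a component $G_0$ all of whose faces are discs. The boundary walk of a face $D$ of $G_0$ is a boundary walk of a region of $G[X]$ contained in $D$. Hence, by~\eqref{eq:regions},
\begin{equation}\label{eq:large}
\text{any $n$ faces of $G_0$ have total degree at most }\ dn+\out(X)+d(2g-2).
\end{equation}
On the other hand, $G[Y]$ has a region $Q_0$ of genus $g$, with say $b$ boundary walks. As $\chi(Q_0)=2-2g-b$, inequality~\eqref{eq:regions} gives
\begin{equation}\label{eq:small}
\ell(Q_0)+db\leq\out(Y).
\end{equation}
The set $\Sigma\setminus Q_0$ contains $Y$. It consists of $b$ disjoint connected subcomplexes $Y_1,\ldots,Y_b$, each contained in a disc and bounded by one boundary walk of $Q_0$.

\emph{Step 3: a short non-contractible cycle.} We call \emph{islands} the sets $Y_1,\ldots,Y_b$, and also one chosen end of each edge of $B$. There are at most $b+|B|$ islands.

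Read on the dual graph, $\xi_1$ is a flow with non-zero homology class. So there is a non-contractible dual cycle $\gamma$ which crosses only edges with $\xi_1\neq0$. If such an edge lies in $G_0$, then either it has an end in $Y$, or $\varphi=k$ at both ends and the edge is in $B$. In both cases it has an end in an island. The faces of $G_0$ are discs, so $\gamma$ is homotopic to a closed walk
$$\sigma_1\tau_1\sigma_2\tau_2\cdots\sigma_n\tau_n,$$
where each $\sigma_i$ runs along the boundary of one face of $G_0$, and each $\tau_i$ is a walk, possibly of length $0$, inside an island.

Choose a non-contractible closed walk of this form with $n$ minimal. Suppose that $\tau_i$ and $\tau_j$, with $i<j$, lie in the same island. Joining them inside this island splits the walk into two closed walks of the same form, with parameters $j-i$ and $n-j+i$. One of these is non-contractible, against the minimality of $n$. Therefore $n\leq b+|B|$.

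The chosen walk is not contained in any $Y_i$. So each maximal subwalk inside $Y_i$ has its ends on the boundary walk of $Y_i$. We replace it by a walk along this boundary, which does not change the homotopy class. The result uses only edges on the boundary of $Q_0$ and of at most $b+|B|$ faces of $G_0$. These edges thus contain a non-contractible cycle. By~\eqref{eq:large} and~\eqref{eq:small}, their number is at most
$$\out(X)+\out(Y)+d|B|+d(2g-2).$$
This is at most $3s+2dg$, by~\eqref{eq:levels} and the inequality $d\leq3(d-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Suppose that $G$ has a clockwise labelling. A cycle shorter than $d$ would be contractible, so it would bound a disc, in contradiction with~\eqref{eq:excess}. Hence the girth is $d$.

Conversely, suppose that the girth is $d$. Let $\Omega$ be given by Theorem~\ref{thm:orient}, and let $P$ be as in Lemma~\ref{lem:width}. Fix any labelling $\Lambda_0$, with jumps $J_0$. Modulo $d$, the function $J_0-\Omega$ is antisymmetric and has sum $0$ at each vertex. Writing it as a combination of the fundamental cycles of a spanning tree, we get an integer flow $h_0$ congruent to $J_0-\Omega$ modulo $d$.

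Suppose that $P$ is disjoint from $[h_0]+d\,H_1(\Sigma,\ZZ)$. The flatness theorem, applied to $(P-[h_0])/d$, gives a non-zero $\xi\in H^1(\Sigma,\ZZ)$ with $\max_P\xi-\min_P\xi\leq d\,\Flt(2g)$. Lemma~\ref{lem:width} then contradicts the hypothesis on $\ew(G)$.

So there are an integer flow $h_1$ and a vector $x\in\RR^F$ such that
$$J:=\Omega+h_0+d\,h_1+\partial x\geq0.$$
The pair $(x,J)$ is a real labelling with the same outdegrees as $\Omega$. By Lemma~\ref{lem:round}, $\Lambda_0+\lfloor x\rfloor$ is a clockwise labelling.
\end{proof}

\subsection{An obstruction from non-contractible cycles}~\\
The \emph{essential girth} of $G$ is the girth of its lift to the universal cover of $\Sigma$. By~\eqref{eq:excess}, a $d$-angulation with a clockwise labelling has essential girth $d$. For triangulations, the conjecture in~\cite{GKL} is the converse statement. Its analogue for general $d$ is false.

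\begin{prop}\label{prop:counter}
For every odd $d\geq5$, there is an orientable $d$-angulation of positive genus and essential girth $d$ with no clockwise labelling. For every $d$ divisible by $5$, there is one of genus $2$ and edge-width $d/5$.
\end{prop}
\begin{proof}
Let $d\geq 5$ be odd. Take two $d$-gons with sides $s_i$ and $s_i'$, numbered clockwise by $i\in\ZZ/d\ZZ$, and glue $s_i$ to $s'_{2i}$. In any labelling, the colors of $s_i$ and $s'_{2i}$ have the form $\alpha+i$ and $\alpha'+2i$. They agree for $i=\alpha-\alpha'$, so some edge is not proper.

Turning around a vertex by two corners leads from the first corner of $s_i$ to the first corner of $s_j$, where $2j=2i+3$. So all vertices have degree $2d/\gcd(d,3)\geq6$, and the genus is positive. A cycle of length $p$ in the universal cover bounds a disc, whose numbers of internal edges and vertices satisfy $e\geq3v$. Then~\eqref{eq:euler} gives $p\geq d$, so the essential girth is $d$.

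For $d=5$ this map $G$ has one vertex and genus $2$. Subdivide each edge into $t$ edges. The result is a $5t$-angulation of essential girth $5t$ and edge-width $t$. Suppose that it has a clockwise labelling. A vertex of degree $2$ has outdegree less than $10t$, hence equal to $5t$. So the jumps at the two ends of an edge of $G$ add up to $t(5t-2)-5t(t-1)=3t$. Dividing the labels and jumps at the vertex of $G$ by $t$ gives a real labelling of $G$. By Lemma~\ref{lem:round}, $G$ then has a labelling with all edges proper, a contradiction.
\end{proof}

\section{Conclusion and open questions}
We have shown that girth $d$ guarantees a Schnyder decomposition in every genus, in the setting of~\cite{BF} where one face is external. Without an external face, it guarantees the orientation on every surface of non-positive Euler characteristic. For the colors, however, we needed a lower bound on the edge-width. The case $d=3$ of the following question is contained in the conjecture of~\cite{GKL}, and our results do not settle it for $d\geq4$.

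\begin{Question}
Does every $d$-angulation of girth $d$ of a closed orientable surface of positive genus have a clockwise labelling with no external face?
\end{Question}

The proof of Proposition~\ref{prop:boundary} does not apply to this case. The forbidden intervals would have total length $2|E|=d|F|$, while the rank is $|F|-1$. The missing amount does not depend on the size of the map. Any way of recovering it has to fail on the sphere and on the maps of Proposition~\ref{prop:counter}.

Our second question is algorithmic. In the plane, Schnyder decompositions can be computed in linear time for fixed $d$~\cite{BFL}, whereas our proof goes through a nearest lattice point.

\begin{Question}
For fixed $d$, can a labelling as in Theorem~\ref{thm:main} be computed in time linear in the number of edges, independently of the genus?
\end{Question}

\end{document}
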